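\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nv}{\mathcal{N}_v}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mes}{\operatorname{mes}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Large deviation estimates for quasi-periodic Schr\"odinger cocycles by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the large deviation theorem of Han and Zhang for one-frequency analytic Schr\"odinger cocycles. The transfer matrix is interpolated along a bounded number of orbit segments starting in the exceptional set, and the estimate follows from the maximum principle. Small and large Lyapunov exponents are treated together, without Riesz representations or Fourier estimates. The constants are explicit, and they also give the large coupling estimate and the H\"older continuity results of Han and Zhang.
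\end{abstract}

\section{Introduction and the Main Results}

This paper concerns the quasi-periodic Schr\"odinger operator
\[
(H(x)\varphi)(n)=\varphi(n-1)+\varphi(n+1)+v(x+n\omega)\varphi(n)
\]
on $\ell^2(\Z)$. The phase $x$ lies in $\T=\R/\Z$, the frequency $\omega$ is irrational, and the potential $v:\T\to\R$ has a bounded holomorphic extension to a strip $|\Im z|<\rho$. Solutions of $H(x)\varphi=E\varphi$ are propagated by the transfer matrices
\[
M_n(E;x)=A(E;x+n\omega)\cdots A(E;x+\omega),\qquad
A(E;x)=\begin{pmatrix}E-v(x)&-1\\1&0\end{pmatrix},
\]
with $M_0=I$. Put
\[
u_n(E;x)=\frac1n\log\|M_n(E;x)\|,\qquad L_n(E)=\int_\T u_n(E;x)\,dx .
\]
The \emph{Lyapunov exponent} is $L(E)=\lim_n L_n(E)=\inf_n L_n(E)$. A \emph{large deviation theorem} (LDT) bounds the measure of the set on which $u_n$ is far from $L_n$. Exponential bounds lead to H\"older continuity of $L$ and of the \emph{integrated density of states} $N(E)$.

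Such estimates originate with Bourgain and Goldstein \cite{BG}. For strongly Diophantine $\omega$ and deviations proportional to $L$, Goldstein and Schlag \cite{GS1} obtained the bound $e^{-cL^2n}$, which Bourgain \cite{B} improved to $e^{-cLn}$ for small $L$. You and Zhang \cite{YZ} reached some Liouville frequencies. The relevant arithmetic quantity is
\[
\beta=\beta(\omega)=\limsup_{s\to\infty}\frac{\log q_{s+1}}{q_s},
\]
where $q_s$ are the continued fraction denominators of $\omega$. Han and Zhang \cite{HZ} proved an exponential LDT whenever $\beta$ is below a small multiple of $L$. Our purpose is to give a simpler proof of their theorem.

The proofs we know all start from the Riesz representation of the subharmonic function $u_n$. In \cite{HZ} it gives decay of the Fourier coefficients. Then $u_n-L_n$ is split into six terms by means of a Fej\'er average, and small $L$ requires a further analysis of a regularization of $u_n$. Tao \cite{T}, following \cite{GS1}, instead bounds exponential moments of logarithmic sums over continued fraction blocks. Han and Schlag \cite{HS} refine the Fourier method with the Green's function of an annulus, and so express the admissible deviations through Avila's acceleration \cite{A}.

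We work with the holomorphic function $M_n$ itself. If $\|M_n\|$ is abnormally small at $x$, it remains so along an orbit segment $x+j\omega$ whose length is a small multiple of $n$. If the exceptional set is not too small, it contains the starting points of many such segments, separated from one another. A bounded number of them provides enough nodes to interpolate $M_n$. This would make $\|M_n\|$ smaller than its own maximum on all of $\T$.

Interpolation along orbits is well known in this subject. Jitomirskaya \cite{J} used two segments to prove localization for the almost Mathieu operator. Avila and Jitomirskaya \cite[Theorem 6.1]{AJ} bound a trigonometric polynomial by its values on one segment. Closest to our argument is the work of Ge and Jitomirskaya \cite[Sections 1.1 and 3]{GJ}. For $\beta=0$ they use Avila's theory to extract a polynomial from the trace of $M_n$, and interpolate it on several separated segments in order to cover the phases that have a generalized eigenvalue in a given interval. The contribution here is to use interpolation to prove the LDT, through an inequality for arbitrary holomorphic functions (Lemma \ref{lm:interp}) that needs no information about zeros.

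To state the results, set
\[
h=\rho/2,\qquad \|F\|_h=\max_{|\Im z|\le h}\|F(z)\|,\qquad \Lambda=\log(3+2\|v\|_h)>1 .
\]
As in \cite{HZ}, energies are taken in the interval $\Nv=[-2-\|v\|_\infty,2+\|v\|_\infty]$, which contains the spectrum. There $\|M_n\|_h\le e^{n\Lambda}$ and $0\le L\le\Lambda$.

\begin{thm}[{\cite[Theorem 1.1]{HZ}}]\label{thm:main}
There are $c,\tilde c\in(0,1)$, depending only on $v$ and $\rho$, with the following property. Let $[a,b]\subset\Nv$, let $\gamma=\inf_{[a,b]}L$, and suppose that $\beta(\omega)<c\gamma$. Then there is $n_0=n_0(\omega,\gamma,v,\rho)$ such that for all $n\ge n_0$ and $E\in[a,b]$,
\[
\mes\Big\{x\in\T:|u_n(E;x)-L_n(E)|>\frac{L(E)}{20}\Big\}\le
\begin{cases}
e^{-\tilde cL(E)n}&\text{if }0<L(E)<1,\\
e^{-\tilde cL(E)^2n}&\text{if }L(E)\ge1.
\end{cases}
\]
\end{thm}

Both cases come from one estimate. Call a number $K\ge1$ \emph{admissible} if
\begin{equation}\label{eq:K}
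\Lambda-L(E)+1\le\pi hK\qquad\text{for all }E\in\Nv .
\end{equation}
For example, $K=1+(\Lambda+1)/(\pi h)$ is admissible for every $\omega$. For $\gamma>0$ let
\[
J_\gamma=\{E\in\Nv:L(E)\ge\gamma\}.
\]
This set is compact, since $L$ is an infimum of continuous functions.

\begin{thm}\label{thm:explicit}
Let $K$ be admissible, let $0<\kappa<1$ and $\gamma>0$, and suppose that $\beta\le\kappa\gamma/(6K)$. Then for all $n\ge n_0(\omega,\gamma,\kappa,K,v,\rho)$ and $E\in J_\gamma$,
\[
\mes\{x\in\T:|u_n(E;x)-L_n(E)|>\kappa L(E)\}\le\exp\Big(-\frac{\kappa^2L(E)\,n}{30K}\Big).
\]
\end{thm}

At large coupling, $K$ can be chosen independently of the coupling constant. This gives the second estimate of Han and Zhang.

\begin{cor}[{\cite[Corollary 1.3]{HZ}}]\label{cor:lambda}
Let $v=\lambda f$ with $f$ non-constant. There are positive constants $b,B,\tilde\lambda$, depending only on $f$ and $\rho$, such that for $\lambda>\max(\tilde\lambda,e^{B\beta})$, $n\ge n_0(\omega,\lambda,f,\rho)$ and $E\in\Nv$,
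\[
\mes\Big\{x\in\T:|u_n(E;x)-L_n(E)|>\frac{\log\lambda}{19}\Big\}\le e^{-bn\log\lambda}.
\]
\end{cor}

We also recover their H\"older estimates \cite[Theorems 1.5 and 1.10]{HZ}, in which the exponent is independent of $\gamma$ and, at large coupling, of $\lambda$.

\begin{thm}\label{thm:holder}
Let $K$ be admissible, $\gamma>0$ and $\beta\le\gamma/(120K)$. There is $\eta>0$ such that for $E,E'\in J_\gamma$ with $|E-E'|<\eta$,
\[
|L(E)-L(E')|+|N(E)-N(E')|\le|E-E'|^{1/(20000K)}.
\]
\end{thm}

\begin{rmk}
At a fixed energy, the proof of Theorem \ref{thm:main} uses only elementary complex analysis and Weyl's equidistribution theorem. To make $n_0$ uniform in $E$ we appeal, as does \cite{HZ}, to Bourgain and Jitomirskaya \cite{BJ}. The statement we use is that \emph{$L$ is continuous in $E$ for every analytic $v$ and irrational $\omega$}. Appendix \ref{app} proves the case needed for Theorem \ref{thm:main}, so this citation can be avoided as well.
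\end{rmk}

Section \ref{sec:lemmas} states the lemmas, Section \ref{sec:LDT} derives the large deviation estimates from them, and Section \ref{sec:proofs} proves them. The whole proof of Theorem \ref{thm:main} is in Sections \ref{sec:prep}--\ref{sec:main} and \ref{sec:sine}--\ref{sec:upper}. Section \ref{sec:holder} treats H\"older continuity.

\section{Useful lemmas}\label{sec:lemmas}

From now on $\omega$ is fixed and $\beta<\infty$. We write $\|x\|_\T=\operatorname{dist}(x,\Z)$. Weyl's theorem is used in the following form: for $g\in C(\T)$, the averages $\frac1R\sum_{j=0}^{R-1}g(x\pm j\omega)$ converge to $\int_\T g$ uniformly in $x$. The convergence is then also uniform for $g$ in a compact subset of $C(\T)$.

\subsection{Interpolation along orbit segments}

Let
\[
Q_R(z)=\prod_{j=0}^{R-1}2\sin\pi(z-j\omega).
\]
The following bounds are classical. Our proof of (b) uses a power series identity that Hardy and Littlewood \cite{HL} applied to products of sines.

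\begin{lm}\label{lm:sine}
As $R\to\infty$, uniformly in $x\in\R$ and $0\le j<R$:
\begin{itemize}
\item[(a)] $|Q_R(x+iy)|=e^{\pi|y|R+o(R)}$ for each fixed $y\ne0$;
\item[(b)] $|Q_R'(j\omega)|\ge e^{-\beta R-o(R)}$, and $|Q_R(x)|\ge e^{-\beta R-o(R)}\min_{0\le l<R}\|x-l\omega\|_\T$.
\end{itemize}
\end{lm}

The next lemma is the main tool. It resembles a Remez inequality, but the power of $\mes\cB$ stays fixed while the number $mR$ of nodes grows.

\begin{lm}\label{lm:interp}
Fix an even integer $m\ge2$. Let $F$ be a $1$-periodic matrix-valued function, holomorphic near the strip $|\Im z|\le h$. Let $\cB\subset\T$ have positive measure, and suppose that
\[
\|F(x+j\omega)\|\le W\qquad\text{for all }x\in\cB\text{ and }0\le j<R .
\]
Then
\begin{equation}\label{eq:interp}
\max_\T\|F\|\le e^{o(R)}\Big(\frac{e^{\beta mR}}{(\mes\cB)^m}\,W+e^{-\pi hmR}\|F\|_h\Big),
\end{equation}
where the term $o(R)$ depends only on $R$, $\omega$, $h$ and $m$.
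\end{lm}

\subsection{Growth of the transfer matrices}

We need the standard uniform upper bound, see \cite{F}.

\begin{lm}\label{lm:upper}
Let $J\subset\Nv$ be a compact set such that $L|_J$ is continuous. For every $\eps>0$ there is $C_\eps$ such that
\[
\|M_j(E;x)\|\le C_\eps e^{j(L(E)+\eps)}\qquad\text{for all }j\ge0,\ x\in\T,\ E\in J .
\]
\end{lm}

The last lemma is a form of the Sorets--Spencer theorem \cite{SS}. It is needed only at large coupling.

\begin{lm}\label{lm:SS}
Let $v=\lambda f$ with $f$ non-constant. There are $\lambda_0$ and $C_0$, depending only on $f$ and $\rho$, such that $\Lambda-L(E)\le C_0$ for all $\lambda\ge\lambda_0$ and $E\in\Nv$.
\end{lm}

\section{Large deviation estimates}\label{sec:LDT}

We often drop $E$ from the notation.

\subsection{Preparation}\label{sec:prep}

It is convenient to measure deviations from the maximum
\[
S_n=\max_{x\in\T}\|M_n(x)\|\ge e^{nL_n}\ge e^{nL}.
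\]
In the following proposition the reader may take $\ell=L$. Another choice occurs only in the appendix.

\begin{prop}\label{prop:core}
Let $K$ be admissible, $0<\kappa<1$, $\gamma>0$ and $\beta\le\kappa\gamma/(6K)$. Let $J\subset\Nv$ and $\ell:J\to[\gamma,\infty)$ satisfy
\begin{equation}\label{eq:growth}
\|M_j(E;x)\|\le e^{j\ell(E)+o(n)}\qquad\text{uniformly in }0\le j\le n,\ x\in\T,\ E\in J .
\end{equation}
Then for all large $n$, uniformly in $E\in J$, the set
\[
\cB=\{x\in\T:\|M_n(x)\|<e^{-\kappa\ell n}S_n\}
\]
has measure at most $\exp(-\kappa^2\ell n/(30K))$.
\end{prop}

\begin{proof}
We may assume $\mes\cB>0$. Let $R=\lceil\kappa n/4\rceil$, and fix an even integer $m\in[4K/\kappa,6K/\kappa]$. Then $Kn\le mR\le\frac32Kn+m$. The assumption on $\beta$ and \eqref{eq:K} give
\begin{equation}\label{eq:two}
\beta mR\le\frac{\kappa\ell n}{4}+\beta m,\qquad
e^{-\pi hmR}\|M_n\|_h\le e^{n(\Lambda-\pi hK)}\le e^{n(L-1)}\le e^{-n}S_n .
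\end{equation}
By the cocycle identity,
\[
M_n(x+j\omega)=M_j(x+n\omega)\,M_n(x)\,M_j(x)^{-1},
\]
and $\|M_j^{-1}\|=\|M_j\|$ because $\det M_j=1$. If $0\le j<R$, then $j<\kappa n/4$. So for such $j$ and $x\in\cB$, \eqref{eq:growth} gives
\[
\|M_n(x+j\omega)\|\le e^{2j\ell+o(n)}e^{-\kappa\ell n}S_n\le e^{-\kappa\ell n/2+o(n)}S_n .
\]
Apply Lemma \ref{lm:interp} to $F=M_n$, insert \eqref{eq:two}, and divide by $S_n$:
\[
1\le(\mes\cB)^{-m}e^{-\kappa\ell n/4+o(n)}+e^{-n+o(n)}.
\]
The error terms are uniform in $E\in J$, and $\ell\ge\gamma$. Hence $(\mes\cB)^m\le e^{-\kappa\ell n/5}$ for all large $n$, uniformly on $J$. Since $m\le6K/\kappa$, the claim follows.
\end{proof}

The use of almost invariance under the shift goes back to \cite{BG}. Estimating its cost by $L$ in place of $\Lambda$ is the device used for small exponents in \cite{B,HZ}.

\subsection{Proof of Theorems \ref{thm:explicit} and \ref{thm:main}}\label{sec:main}

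Since $L$ is continuous, Lemma \ref{lm:upper} gives \eqref{eq:growth} with $J=J_\gamma$ and $\ell=L$. In particular $u_n\le L+o(1)\le L_n+\kappa L$ on all of $\T$ for large $n$, uniformly on $J_\gamma$. Thus only downward deviations occur. If $u_n(x)<L_n-\kappa L$, then $x\in\cB$, because $e^{nL_n}\le S_n$. Proposition \ref{prop:core} now gives Theorem \ref{thm:explicit}.

For Theorem \ref{thm:main}, take
\[
\kappa=\frac1{20},\qquad K=1+\frac{\Lambda+1}{\pi h},\qquad c=\frac1{120K},\qquad\tilde c=\frac1{12000K\Lambda}.
\]
The hypothesis $\beta<c\gamma$ forces $\gamma>0$, and $[a,b]\subset J_\gamma$. Theorem \ref{thm:explicit} bounds the measure by $e^{-\tilde c\Lambda Ln}$. Both cases follow, since $\Lambda\ge\max(1,L)$. \qed

\subsection{Proof of Corollary \ref{cor:lambda}}

By Lemma \ref{lm:SS}, $K=1+(C_0+1)/(\pi h)$ is admissible for all $\lambda\ge\lambda_0$. Since $\Lambda=\log\lambda+O(1)$, there is $\tilde\lambda(f,\rho)\ge\lambda_0$ such that for $\lambda>\tilde\lambda$,
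\[
\tfrac{18}{19}\log\lambda\le L\le\tfrac{20}{19}\log\lambda\qquad\text{on }\Nv .
\]
Put $\gamma=\frac{18}{19}\log\lambda$ and $B=130K$. Then $J_\gamma=\Nv$, and $\lambda>e^{B\beta}$ implies $\beta\le\gamma/(120K)$. As $L/20\le\frac1{19}\log\lambda$, Theorem \ref{thm:explicit} with $\kappa=1/20$ gives the corollary with $b=1/(13000K)$. \qed

\section{The proofs of the lemmas}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lm:sine}}\label{sec:sine}

For $y\ne0$, the function
\[
x\mapsto\log|2\sin\pi(x+iy)|=\pi|y|+\log|1-e^{-2\pi|y|}e^{2\pi ix}|
\]
is continuous on $\T$ and has mean $\pi|y|$. So (a) follows from Weyl's theorem.

For (b), let $w=e^{2\pi i\omega}$. If $q_s\le k<q_{s+1}$, then $|1-w^k|\ge4\|k\omega\|_\T\ge2/q_{s+1}$. Hence $\limsup_k|1-w^k|^{-1/k}\le e^\beta$, and
\[
g(\zeta)=\exp\Big(\sum_{k\ge1}\frac{\zeta^k}{k(1-w^k)}\Big)=\sum_{k\ge0}c_k\zeta^k
\]
is holomorphic in $|\zeta|<e^{-\beta}$. Thus $|c_k|\le C_\eps e^{(\beta+\eps)k}$ for every $\eps>0$. The definition of $g$ shows that $g(w\zeta)=(1-\zeta)g(\zeta)$. Comparing coefficients gives $(1-w^k)c_k=c_{k-1}$, so that $c_k=\prod_{l=1}^k(1-w^l)^{-1}$.

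The polynomial $p(\zeta)=\prod_{l=0}^{R-1}(\zeta-w^l)$ therefore satisfies
\[
|p'(w^j)|=|c_j\,c_{R-1-j}|^{-1}\ge C_\eps^{-2}e^{-(\beta+\eps)R}\qquad(0\le j<R).
\]
Since $|Q_R'(j\omega)|=2\pi|p'(w^j)|$, this proves the first bound. The second follows by partial fractions:
\[
\frac1{|Q_R(x)|}=\frac1{|p(e^{2\pi ix})|}\le\sum_{l=0}^{R-1}\frac1{|p'(w^l)|\,|e^{2\pi ix}-w^l|}
\le\frac{e^{\beta R+o(R)}}{\min_{0\le l<R}\|x-l\omega\|_\T}.
\]
This completes the proof. \qed

\subsection{Proof of Lemma \ref{lm:interp}}

\emph{The nodes.} Let $\delta=\mes\cB/(4mR)$. Choose $x_1,\dots,x_m\in\cB$ one after another so that
\begin{equation}\label{eq:sep}
\|x_r-x_s-j\omega\|_\T\ge\delta\qquad\text{for }r\ne s,\ |j|<R .
\end{equation}
This is possible because each chosen point excludes a set of measure less than $4R\delta=\mes\cB/m$. Regard the $x_r$ as real numbers and set
\[
P(z)=\prod_{r=1}^mQ_R(z-x_r).
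\]
As $m$ is even, $P$ is $1$-periodic. Modulo $1$ its zeros are the $mR$ points $a=x_r+j\omega$, $0\le j<R$, and they are simple. By Lemma \ref{lm:sine}(b) and \eqref{eq:sep},
\[
|P'(a)|=|Q_R'(j\omega)|\prod_{s\ne r}|Q_R(x_r-x_s+j\omega)|\ge e^{-\beta mR-o(R)}\delta^{m-1}.
\]
Together with Lemma \ref{lm:sine}(a), this gives
\begin{equation}\label{eq:XY}
X:=\sum_a\frac{\|F(a)\|}{|P'(a)|}\le\frac{e^{\beta mR+o(R)}}{(\mes\cB)^m}\,W,\qquad
Y:=\max_{|\Im z|=h}\frac{\|F(z)\|}{|P(z)|}\le e^{-\pi hmR+o(R)}\|F\|_h .
\end{equation}

\emph{The interpolation.} As in Hermite's interpolation formula, we subtract the poles of $F/P$. The function
\[
G(z)=\frac{F(z)}{P(z)}-\sum_a\frac{F(a)}{P'(a)}\,\pi\cot\pi(z-a)
\]
is periodic and holomorphic on $|\Im z|\le h$. Since $|\cot\pi(x+iy)|\le\coth\pi|y|$, the maximum principle gives $\|G\|_h\le Y+\pi\coth(\pi h)X$. Fix $0<\eps<h$. On the two lines $|\Im z|=\eps$ we obtain, using Lemma \ref{lm:sine}(a) once more,
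\[
\|F(z)\|\le|P(z)|\big(Y+2\pi\coth(\pi\eps)X\big)\le e^{\pi\eps mR+o(R)}(X+Y).
\]
By the maximum principle the last bound also holds on the real axis. None of the error terms depends on $F$ or $\cB$, and $\eps$ is arbitrary. So \eqref{eq:interp} follows from \eqref{eq:XY}. \qed

\subsection{Proof of Lemma \ref{lm:upper}}\label{sec:upper}

The continuous functions $L_{2^p}$ decrease to $L$. By Dini's theorem there is $k$ with $L_k\le L+\eps/2$ on $J$. Cutting $M_j$ into blocks of length $k$, we get
\[
\log\|M_j(E;x)\|\le k\sum_{l=0}^{\lfloor j/k\rfloor-1}u_k(E;x+lk\omega)+k\Lambda .
\]
The functions $u_k(E;\cdot)$, $E\in J$, form a compact subset of $C(\T)$. By Weyl's theorem for the irrational number $k\omega$, the right side is at most $j(L_k(E)+\eps/2)+C$, with $C$ independent of $j$, $x$ and $E$. \qed

\subsection{Proof of Lemma \ref{lm:SS}}

We follow the complexification argument of \cite{SS,BG}. Let $\lambda\ge1$, so that $\mu=E/\lambda$ lies in the compact interval $\mathcal N_f$. For each $\mu$, the function $f-\mu$ has no zero on some line $\Im z=y\in[0,h/2]$, and the same line serves for nearby $\mu$. By compactness there is $\eps_0=\eps_0(f,\rho)>0$ such that every $\mu$ has such a line on which $|f-\mu|\ge\eps_0$.

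Suppose $\lambda\eps_0\ge2$, and take a phase $z$ on this line. By induction, the solution with $\varphi(0)=0$ and $\varphi(1)=1$ satisfies $|\varphi(k+1)|\ge(\lambda\eps_0-1)|\varphi(k)|$. The three lines theorem and the bound $S_n\le e^{n\Lambda}$ then give
\[
(\lambda\eps_0/2)^n\le\|M_n(z)\|\le S_n^{1-y/h}e^{n\Lambda y/h}\le S_n^{1/2}e^{n\Lambda/2}.
\]
By Lemma \ref{lm:upper} with $J=\{E\}$, we have $\frac1n\log S_n\to L$. Therefore
\[
\Lambda-L\le2\Lambda-2\log(\lambda\eps_0/2)\le2\log\frac{6+4\|f\|_h}{\eps_0},
\]
and the right side does not depend on $\lambda$. \qed

\section{H\"older continuity}\label{sec:holder}

Han and Zhang deduce H\"older continuity from the LDT by the Avalanche Principle. We instead bound the density of states at a single scale, following the approach of \cite{GS2} and \cite[Section 3]{HS}. Let $\nu=dN$. Then $\nu(I)=\int_\T\langle\delta_k,\mathbf 1_I(H(x))\delta_k\rangle\,dx$ for every $k\in\Z$, and the Thouless formula
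\[
L(E)=\int\log|E-s|\,d\nu(s)
\]
holds for all real $E$, see \cite{CS}. Write $I(E,\eta)=(E-\eta,E+\eta)$.

\subsection{Two estimates for the density of states}

\begin{prop}\label{prop:dos}
Let $C\ge1$ and $\ell>0$, and suppose that $\|M_j(E;x)\|\le Ce^{\ell j}$ for all $j\ge0$ and $x\in\T$. If $4nC^2\le e^{\ell n}$ and $0<\theta\le1/2$, then
\begin{equation}\label{eq:dos}
\nu\big(I(E,e^{-3\ell n})\big)\le\mes\{x:\|M_{2n}(E;x)\|<S_n(E)/\theta\}+128\,\theta^2 .
\end{equation}
\end{prop}

\begin{proof}
Let $\eta=e^{-3\ell n}$ and $E'\in I=I(E,\eta)$. Expanding the product in powers of $E'-E$ gives, for $j\le2n$ and all $x$,
\[
\|M_j(E';x)-M_j(E;x)\|\le Ce^{\ell j}\big((1+C\eta)^j-1\big)\le4nC^2e^{-\ell n}\le1 .
\]
Fix $x$ outside the set in \eqref{eq:dos}, and put $U=M_n(E';x+n\omega)$ and $V=M_n(E';x)$. Then $\|U\|,\|V\|\le2S_n(E)$, while $\|UV\|\ge S_n(E)/(2\theta)$.

Let $e,e_\perp$ be an orthonormal basis of $\R^2$. Since $\det V=1$, we have $|V^Te_\perp|=|V^{-1}e|$. Writing $UV=U(ee^T+e_\perp e_\perp^T)V$, we find
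\[
\|UV\|\le\|V\|\,|Ue|+\|U\|\,|V^{-1}e| .
\]
Let $\varphi$ be a real solution of $H(x)\varphi=E'\varphi$ at the sites $1,\dots,2n$, and take $e$ parallel to $(\varphi(n+1),\varphi(n))^T$. It follows that
\[
\varphi(n)^2\le32\,\theta^2\big(\varphi(0)^2+\varphi(1)^2+\varphi(2n)^2+\varphi(2n+1)^2\big).
\]
Let $H_T$ be the restriction of $H(x)$ to $[-T,T]$, where $T>2n$. Summing over its orthonormal eigenvectors with eigenvalues in $I$ and using Bessel's inequality, we get $\langle\delta_n,\mathbf 1_I(H_T)\delta_n\rangle\le128\,\theta^2$. As $T\to\infty$ the spectral measures converge weakly. Since $I$ is open, the bound passes to $H(x)$. Integration in $x$ gives \eqref{eq:dos}.
\end{proof}

\begin{prop}\label{prop:thouless}
Let $0<\tau<1$ and $J\subset\R$. If $\nu(I(E,\eta))\le C\eta^\tau$ for all $E\in J$ and $\eta>0$, then $L|_J$ and $N|_J$ are $\tau$-H\"older continuous.
\end{prop}

\begin{proof}
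The claim for $N$ is immediate. For $E,E'\in J$ and $t=|E-E'|$, the Thouless formula gives
\[
L(E')-L(E)\le\int\log\Big(1+\frac t{|E-s|}\Big)d\nu(s)=\int_0^\infty\frac{t\,\nu(I(E,\eta))}{\eta(\eta+t)}\,d\eta\le C't^\tau .
\]
Now exchange $E$ and $E'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:holder}}

Let $E\in J_\gamma$. All constants below are uniform in $E$. By Lemma \ref{lm:upper} with $\eps=\gamma/10$, Proposition \ref{prop:dos} applies for large $n$ with $\ell=\frac{11}{10}L$ and $\theta=e^{-Ln/2}$. For large $n$ we also have $S_n/\theta\le e^{19Ln/10}$, so the set in \eqref{eq:dos} is contained in $\{u_{2n}<L_{2n}-L/20\}$. Put $\eta_n=e^{-33Ln/10}$. Theorem \ref{thm:explicit} with $\kappa=1/20$ yields
\[
\nu(I(E,\eta_n))\le e^{-Ln/(6000K)}+128e^{-Ln}\le129\,\eta_n^{1/(19800K)}.
\]
Since $\eta_{n+1}\ge e^{-4\Lambda}\eta_n$, the same bound holds for all $\eta>0$ with a larger constant. Apply Proposition \ref{prop:thouless}. For small $|E-E'|$, the constant is absorbed by lowering the exponent to $1/(20000K)$. \qed

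\appendix

\section{Continuity of $L$ on $J_\gamma$}\label{app}

We used \cite{BJ} only to know that $L|_{J_\gamma}$ is continuous. Here we prove this when $K$ is admissible and $\beta\le\gamma/(48K)$. That range covers Theorem \ref{thm:explicit} for $\kappa\le1/8$, and hence Theorem \ref{thm:main}, Corollary \ref{cor:lambda} and Theorem \ref{thm:holder}. The argument uses Propositions \ref{prop:core}, \ref{prop:dos} and \ref{prop:thouless}, none of which relies on continuity of $L$.

Let $E\in J_\gamma$, so that $\gamma\le\Lambda$. Condition \eqref{eq:growth} holds trivially with $\ell=\Lambda$. Apply Proposition \ref{prop:core} at scale $2n$, with $\Lambda$ in place of $\gamma$ and with $\kappa=\gamma/(8\Lambda)$. We obtain $c_1>0$ such that, for large $n$ and uniformly in $E$,
\[
\mes\{x:\|M_{2n}(x)\|<e^{-\gamma n/4}S_{2n}\}\le e^{-c_1n}.
\]
Call $n$ \emph{good} for $E$ if $S_{2n}\ge e^{\gamma n/2}S_n$. For large good $n$, Proposition \ref{prop:dos} with $C=1$, $\ell=\Lambda$ and $\theta=e^{-\gamma n/4}$ gives
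\begin{equation}\label{eq:good}
\nu\big(I(E,e^{-3\Lambda n})\big)\le e^{-c_1n}+128e^{-\gamma n/2}.
\end{equation}
Fix an integer $p$ with $2^p\ge2\Lambda/\gamma$. For every $k\ge1$, one of $k,2k,\dots,2^{p-1}k$ is good. Otherwise we would have
\[
\log S_{2^pk}<\Lambda k+2^pk\gamma/2\le2^pk\gamma,
\]
contrary to $S_n\ge e^{nL}$. Given a small $\eta>0$, take $k=\lfloor\log(1/\eta)/(3\Lambda2^p)\rfloor$ and use \eqref{eq:good} at a good $n\in[k,2^pk]$. This gives $\nu(I(E,\eta))\le C\eta^\tau$, with $C$ and $\tau\in(0,1)$ independent of $E\in J_\gamma$. After enlarging $C$, the bound holds for all $\eta>0$. By Proposition \ref{prop:thouless}, $L|_{J_\gamma}$ is continuous. \qed

\end{document}
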